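\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\Bx}{{\mathbf{x}}}
\newcommand{\By}{{\mathbf{y}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Power-free values of polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial $G+H$ of degree $d$, where $G$ and $H$ involve disjoint sets of variables and $G$ has degree $d$ and Birch rank at least $r$, takes $k$-free values with the expected density once $k\ge (2/r+o(1))d$. Thus $k$ may be an arbitrarily small multiple of $d$ while the number of variables stays bounded. For an arbitrary square-free polynomial $F$ of large degree $d$ we prove an unconditional weak form of a consequence of the $abc$-conjecture: the radical of $F(\Bx)$ almost always exceeds $|\Bx|^{\log d/(2\log\log d)}$.
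\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\bZ[x_1,\dots,x_n]$ have degree $d$, and call $F$ \emph{square-free} if it has no repeated non-constant factor. An integer is \emph{$k$-free} if no $k$-th power of a prime divides it. For square-free $F$ and every $k\ge2$, the density of the $\Bx\in\bZ^n$ with $F(\Bx)$ being $k$-free is conjectured to be the product of the local densities. In this paper we fix $n$, let $d$ grow, and ask how small $k/d$ can be taken unconditionally. \\

We first recall what is known. In one variable the conjecture was proved for $k\ge d-1$ by Hooley \cite{Hoo}, and for $k\ge(3d+1)/4$ by Browning \cite{Brn}, following Heath-Brown and Salberger. The recent preprint \cite{OAI} settles $k=d-2$ in the remaining degrees $4\le d\le 8$. Lapkova and Xiao treated any number of variables, for $k\ge(3d+1)/4$ in \cite{LX} and for $k=d-1$ in \cite{LX2}. Granville \cite{Gra} and Poonen \cite{Poo} deduced versions of the whole conjecture from the $abc$-conjecture. \\

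Smaller values of $k$ are available for special polynomials. Heath-Brown \cite{HB13} reached $k\ge(5d+3)/9$ for $x^d+c$. For binary forms, Greaves \cite{Gre} reached $k\ge(d-1)/2$ and Xiao \cite{X1} reached $k>7d/18$, and Xiao \cite{X2} also treated decomposable forms in more variables. These arguments exploit a factorization into linear factors. The circle method gives $k=2$ for non-singular forms when $n$ is exponentially large in $d$; see Destagnol and Sofos \cite{DS}. For non-singular forms in a fixed number $n\ge3$ of variables, even diagonal ones, we have found nothing in the literature which improves on the ratio $3/4$. \\

Write $|\Bx|=\max_i|x_i|$, and put
\[N_{F,k}(B)=\#\{\Bx\in\bZ^n:|\Bx|\le B,\ F(\Bx)\text{ is $k$-free}\},\]
\[\rho_F(m)=\#\{\Bx\in(\bZ/m\bZ)^n:F(\Bx)\equiv0\pmod m\}.\]
Define $N^*_{F,k}(B)$ in the same way with all $x_i$ prime, and $\rho_F^*(m)$ with all $x_i$ coprime to $m$. The \emph{Birch rank} of a polynomial is the codimension of the locus where the gradient of its leading form vanishes. If the leading form is non-singular, this is the number of variables. For $2\le r\le d$ let
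\begin{equation}\label{kappa}\kappa=\kappa(r,d)=\sum_{j=1}^{r-1}\frac{j+1}{(d-r+2)^{1/j}}.\end{equation}
For fixed $r$ this tends to $0$ as $d\to\infty$. Our main result is the following.

\begin{theorem}\label{MT}
Let $F=G(x_1,\dots,x_s)+H(x_{s+1},\dots,x_n)$, where $G$ and $H$ have integer coefficients, $\deg G=d$ and $1\le\deg H\le d$. Suppose that $G$ has Birch rank at least $r$, where $2\le r\le d$, and that $k\ge2$ satisfies
\begin{equation}\label{range}(k+1)(r-\kappa)>2d.\end{equation}
Then there is $\delta>0$ such that
\begin{equation}\label{asy}N_{F,k}(B)=(2B)^n\prod_p\left(1-\frac{\rho_F(p^k)}{p^{kn}}\right)+O_{F,k}(B^{n-\delta}).\end{equation}
Moreover
\begin{equation}\label{asyp}N^*_{F,k}(B)=\pi(B)^n\prod_p\left(1-\frac{\rho^*_F(p^k)}{\varphi(p^k)^n}\right)+o(\pi(B)^n).\end{equation}
\end{theorem}

The product in (\ref{asy}) is positive unless some $p^k$ divides every value of $F$. Given $\ep>0$, the theorem covers all $k\ge\ep d$ as soon as $r>2/\ep$ is fixed and $d$ is large. For instance, it applies to every non-singular diagonal form in $n$ variables, and to $G(x_1,\dots,x_{n-1})+x_n^d$ for every non-singular form $G$ of degree $d$, in the range
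\[k\ge\left(\frac2{n-1}+o(1)\right)d.\]
This has the same order of magnitude as the threshold $k=d/n$, below which there are more primes to be sieved than there are points in the box. \\

We are not able to remove the separation of variables from Theorem \ref{MT}. For arbitrary $F$ we prove instead that the prime factors of a typical value have multiplicity $o(d)$ on average, when each prime $p$ is weighted by $\log p$. Let $\rad m$ be the product of the primes dividing $m\ne0$.

\begin{theorem}\label{RT}
Let $R\ge1$ be an integer, and let $F\in\bZ[x_1,\dots,x_n]$ be square-free of degree $d\ge2(200R)^{2R}$. Then
\[\#\{\Bx\in\bZ^n:|\Bx|\le B,\ F(\Bx)\ne0,\ \rad F(\Bx)\le B^R\}=O_F\big(B^{n-1/(8d)}\big).\]
\end{theorem}

For large $d$ one may take $R=\lceil\log d/(2\log\log d)\rceil$. When $n=1$ the $abc$-conjecture gives any exponent below $d-1$ (see \cite{Gra}), so we remain far from the truth. However, we know of no earlier unconditional exponent which is valid for all irreducible $F$ and tends to infinity with $d$. For binary forms the values with small radical are very sparse indeed.

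\begin{theorem}\label{BT}
Let $L\ge2$ be an integer, and let $F\in\bZ[x,y]$ be a square-free binary form of degree $d\ge(12L)^{2L}$. The number of coprime pairs with $|x|,|y|\le B$, $F(x,y)\ne0$ and $\rad F(x,y)\le B$ is $O_{F,\ep}(B^{1/L+\ep})$.
\end{theorem}

Here the count is always $\gg B^{2/d}$, while counting the possible values and solving a Thue equation for each gives $O(B^{1+\ep})$. \\

The paper is arranged as follows. In \S\ref{Prelim} we set up the simple sieve and dispose of the primes up to $B^{1/2}$. The larger primes are not treated one at a time. Instead we let one variable of $H$ run over a short interval, which attaches several large primes to a \emph{single} value of $G$. Together they confine that value to a set of size about $B^{2d/(k+1)}$, so the congruences become an equation $G=a$, and for equations a large degree is an advantage. In \S\ref{Fibres} we show that $G$ is almost injective in $r$ of its variables, and \S\ref{N3} finishes the proof of Theorem \ref{MT}. In \S\ref{Frac} we show that a fractional power of a polynomial value is rarely close to an integer in a multiplicative sense. In \S\ref{Rad} we see that a small radical forces such closeness, which gives Theorems \ref{RT} and \ref{BT}. \\

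Several ingredients are borrowed. The determinant method is due to Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB02}. Iterating it along subvarieties of large degree is an idea found in Salberger and Wooley \cite{SW} and in Ellenberg, Lawrence and Venkatesh \cite{ELV}. The exponent $2/(k+1)$ arises as in Mirsky's work \cite{Mir} on patterns of $k$-free integers. The use of Dirichlet's theorem on exponents in \S\ref{Rad} resembles a reduction of Bombieri \cite{Bom}.

\section{Preliminaries}\label{Prelim}

Throughout, $B$ is large. Except in Lemma \ref{det} and \S\ref{Frac}, implied constants may depend on $F$, $k$ and $\ep$. A unimodular change of variables maps the box $|\Bx|\le B$ into a box $|\Bx|\ll B$, so we may make one freely when proving upper bounds.

\begin{lemma}\label{rho}
If $F$ is square-free of degree $d$, then $\rho_F(p^2)\ll p^{2n-2}$, and for $\xi\ge1$ we have
\[\sum_{b>\xi}\frac{\rho_F(b^2)}{b^{2n}}\ll\xi^{-1/(2d)}.\]
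\end{lemma}

\begin{proof}
There are $O(p^{n-1})$ zeros of $F$ modulo $p$. Since $F$ is square-free, $O(p^{n-2})$ of them are singular. Each of the others has $p^{n-1}$ lifts to a zero modulo $p^2$, and the first bound follows.

We may assume that the coefficient $a$ of $x_1^d$ is non-zero. Fix the other variables and write $F=a\prod_i(x_1-\theta_i)$ over $\overline{\bQ}_p$. If $p^e\mid F(\Bx)$ then $v_p(x_1-\theta_i)\ge(e-v_p(a))/d$ for some $i$. Hence $\rho_F(p^e)\ll p^{en-e/d}$. The Euler factor of $\sum_b\rho_F(b^2)b^{1/(2d)-2n}$ is therefore
\[1+O\Big(\sum_{e\ge1}p^{e/(2d)}\min\{p^{-2},p^{-2e/d}\}\Big)=1+O(p^{-3/2}).\]
So this series converges, which gives the second bound.
\end{proof}

\begin{lemma}\label{small}
Let $F$ be square-free and $1\le\xi\le B^{1/4}$. There are $O(B^n\xi^{-1/(2d)})$ points $|\Bx|\le B$ such that $b^2\mid F(\Bx)$ for some $b>\xi$ having no prime factor above $B^{1/2}$.
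\end{lemma}

\begin{proof}
Such a $b$ has a divisor $b'$ in $(\xi,B^{1/2}]$. Indeed, we take a prime factor above $\xi$ if there is one, and otherwise we multiply prime factors until the product first exceeds $\xi$. Each $b'$ accounts for $O(B^n\rho_F(b'^2)/b'^{2n})$ points, and we apply Lemma \ref{rho}.
\end{proof}

We shall need the determinant method in the following form, due to Heath-Brown \cite{HB02} for hypersurfaces and to Broberg \cite{Bro} in general; see also \cite{ELV}. It is essential that the constants do not depend on the coefficients of the equations of $V$.

\begin{lemma}\label{det}
Let $V\subset\bP^m$ be a geometrically irreducible variety over $\bQ$, of dimension $j\ge1$ and degree $e$, and let $\ep>0$. The rational points of $V$ of height at most $B$ lie on $O_{m,e,\ep}(B^{(j+1)e^{-1/j}+\ep})$ hypersurfaces of degree $O_{m,e,\ep}(1)$, none of which contains $V$. In particular, a curve of degree $e$ has $O_{m,e,\ep}(B^{2/e+\ep})$ such points.
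\end{lemma}

Now let $F=G+H$ be as in Theorem \ref{MT}. A repeated factor of $F$ would divide a non-zero partial derivative of $G$ and also one of $H$. These involve disjoint variables, so $F$ is square-free. Put $\xi=B^{1/(2k)}$ and
\[N_1(B)=\sum_{b\le\xi}\mu(b)\,\#\{|\Bx|\le B:b^k\mid F(\Bx)\}.\]
Let $N_2(B)$ be the number of points in Lemma \ref{small}, and put
\[N_3(B)=\#\{|\Bx|\le B:F(\Bx)\ne0,\ p^k\mid F(\Bx)\text{ for some }p>B^{1/2}\}.\]
If $F(\Bx)\ne0$ and $\Bx$ is counted by neither $N_2(B)$ nor $N_3(B)$, then every $b$ with $b^k\mid F(\Bx)$ is at most $\xi$. There are $O(B^{n-1})$ zeros of $F$ in the box, so the divisor bound gives
\begin{equation}\label{sieve}N_{F,k}(B)=N_1(B)+O\big(B^\ep N_2(B)+B^\ep N_3(B)+\xi B^{n-1}\big).\end{equation}
Splitting the box into residue classes, we find that
\[N_1(B)=\sum_{b\le\xi}\mu(b)\frac{\rho_F(b^k)}{b^{kn}}\big((2B)^n+O(B^{n-1/2})\big).\]
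Since $\rho_F(b^k)/b^{kn}\le\rho_F(b^2)/b^{2n}$, Lemmas \ref{rho} and \ref{small} yield
\begin{equation}\label{N12}
\begin{split}
N_1(B)&=(2B)^n\prod_p\left(1-\frac{\rho_F(p^k)}{p^{kn}}\right)+O\big(B^{n-1/(4dk)}\big),\\
N_2(B)&\ll B^{n-1/(4dk)}.
\end{split}
\end{equation}
To prove (\ref{asy}) it remains to save a power of $B$ in $N_3(B)$.

\section{The determinant method and the fibres of $G$}\label{Fibres}

The aim of this section is the following estimate.

\begin{proposition}\label{inj}
Let $G\in\bZ[x_1,\dots,x_s]$ have degree $d$ and Birch rank at least $r$, where $2\le r\le d$. There is a proper closed subset $Z\subset\bA^s$ such that
\[\#\{\By\in\bZ^s\setminus Z:|\By|\le B,\ G(\By)=a\}\ll_{G,\ep} B^{s-r+\kappa+\ep},\]
uniformly for $a\in\bZ$.
\end{proposition}

Let $G_d$ be the leading form of $G$. A general subspace of dimension $r$ meets the cone $\nabla G_d=0$ only at the origin, so by Bertini's theorem $G_d$ is non-singular on it. After a unimodular change of variables we may thus assume that $G_d(x_1,\dots,x_r,0,\dots,0)$ is non-singular. Consider the map
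\[\psi:\bA^s\to\bA^{s-r+1},\qquad\psi=(G,x_{r+1},\dots,x_s).\]
Its fibres are hypersurfaces of degree $d$ in $\bA^r$. Their closures in $\bP^r$ are smooth at infinity, so by generic smoothness the closure of a general fibre is smooth.

Put $D=d-r+2$. Let $Z$ be the Zariski closure of the union of all irreducible curves of degree less than $D$ which lie in a fibre of $\psi$. The next lemma is a standard consequence of adjunction; compare \cite{BDELU}.

\begin{lemma}\label{nocurves}
We have $Z\ne\bA^s$.
\end{lemma}

\begin{proof}
Curves of bounded degree form finitely many algebraic families, so the union in question is constructible. If it were dense, it would contain a dense open subset of a general fibre. The closure $X\subset\bP^r$ of that fibre would then be a smooth hypersurface of degree $d$, dominated by a family of irreducible curves of some degree $e<D$.

Cut down the base of this family, normalize, and shrink the base. We obtain a smooth proper family of curves $\CC\to S$, with $S$ smooth of dimension $r-2$, and a dominant, generically finite morphism $\phi:\CC\to X$. It maps a general fibre $C$ birationally onto a curve of degree $e$. The ramification divisor of $\phi$ is effective and does not contain $C$. Hence the genus $g$ of $C$ satisfies
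\[2g-2=\deg K_{\CC}|_C\ge\deg\phi^*K_X|_C=(d-r-1)e.\]
On the other hand, a general projection to the plane shows that $2g-2\le e(e-3)$. Thus $e\ge D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inj}]
Let $\kappa_j=\sum_{i=1}^j(i+1)D^{-1/i}$, so that $\kappa_{r-1}=\kappa$. Fix integers $a,x_{s},\dots,x_{r+1}$, and let $V$ be an irreducible subvariety over $\overline\bQ$ of the corresponding fibre of $\psi$. Suppose that $V$ has dimension $j$ and degree at most $E$. We claim that $V\setminus Z$ has $O_{r,d,E,\ep}(B^{\kappa_j+\ep})$ integer points in the box. This is clear for $j=0$, and we use induction on $j$.

If $V$ is not defined over $\bQ$, its rational points lie in its intersection with a distinct conjugate. By B\'ezout's theorem this has $O(1)$ components, of bounded degree and smaller dimension, and the claim follows. If $\deg V<D$, linear sections give a curve in $V$ of degree less than $D$ through each point, so $V\subset Z$.

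In the remaining case, Lemma \ref{det} covers the points by
\[O\big(B^{(j+1)D^{-1/j}+\ep/2}\big)\]
proper hypersurface sections of $V$. Each has $O(1)$ components of bounded degree, and by induction each component has $O(B^{\kappa_{j-1}+\ep/2})$ points outside $Z$. This proves the claim. We apply it to the components of the fibre and sum over the $O(B^{s-r})$ choices of $x_{r+1},\dots,x_s$.
\end{proof}

\section{The large primes: estimating $N_3(B)$ and proving Theorem \ref{MT}}\label{N3}

We first show that few integers have many translates with a large $k$-th power factor.

\begin{lemma}\label{thin}
Let $\HH$ be a set of at most $Y$ integers in $[-X,X]$, where $X,Y\ge1$. Let $\ell$ be a positive integer and suppose that $P^\ell\ge(2X)^{1/(k+1)}$. Let $\A$ be the set of integers $|a|\le X$ for which there are at least $\ell$ primes $p>P$ such that $p^k$ divides a non-zero element of $a+\HH$. Then
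\[\#\A\ll Y^\ell X^{2/(k+1)}.\]
\end{lemma}

\begin{proof}
Put $U=(2X)^{1/(k+1)}$ and take $\ell$ primes belonging to $a\in\A$. Each is at most $(2X)^{1/k}\le U^2$, and their product exceeds $U$. As in Lemma \ref{small}, some of them have a product $q$ with $U<q\le U^2$. Given $q$, the integer $a$ lies in one of at most $Y^\ell$ classes modulo $q^k$. Hence
\[\#\A\le Y^\ell\sum_{U<q\le U^2}\left(\frac{2X}{q^k}+1\right)\ll Y^\ell(XU^{1-k}+U^2)\ll Y^\ell U^2.\qedhere\]
\end{proof}

By (\ref{range}) the number $\Delta=r-\kappa-2d/(k+1)$ is positive. We put
\[\eta=\min\left\{\frac14,\frac\Delta{2d+2}\right\},\qquad Y=\lceil B^\eta\rceil.\]

\begin{lemma}\label{N3lem}
We have $N_3(B)\ll B^{n-\eta}$.
\end{lemma}

\begin{proof}
After a unimodular change of the variables of $H$, we may assume that $H$ has positive degree in $x_n$, with constant leading coefficient. Fix $x_{s+1},\dots,x_{n-1}$, and restrict $x_n$ to a block of $Y$ consecutive integers. There are $O(B^{n-s}/Y)$ such choices. Let $\HH$ be the set of values taken by $H$ on the block.

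Choose $X\asymp B^d$ bounding $|G|$ and $|H|$ on the box. Lemma \ref{thin} applies with $P=B^{1/2}$ and $\ell=d$, and gives a set $\A$ of size $O(Y^dB^{2d/(k+1)})$. Call $\By=(x_1,\dots,x_s)$ \emph{exceptional} if $\By\in Z$ or $G(\By)\in\A$. By Proposition \ref{inj} with $\ep=\Delta/2$, the number of exceptional $\By$ is
\[O\big(B^{s-1}+Y^dB^{s-\Delta/2}\big).\]
Each of them contributes at most $Y$ points to $N_3(B)$.

If $\By$ is not exceptional, then fewer than $d$ primes $p>B^{1/2}$ have $p^k$ dividing a non-zero element of $G(\By)+\HH$. Such a prime exceeds both $Y$ and the absolute value of the leading coefficient of $H$. The congruence $G(\By)+H\equiv0\pmod p$ thus has at most $d$ solutions $x_n$ in the block, and $\By$ contributes at most $d^2$ points. Altogether
\[N_3(B)\ll B^n\big(B^{-1}+Y^dB^{-\Delta/2}+Y^{-1}\big)\ll B^{n-\eta}.\qedhere\]
\end{proof}

Combining Lemma \ref{N3lem} with (\ref{sieve}) and (\ref{N12}), we obtain (\ref{asy}). \\

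We turn to prime inputs. For fixed $w$, the prime number theorem for arithmetic progressions shows that the proportion of prime tuples with $p^k\nmid F(\Bx)$ for all $p\le w$ tends to the product in (\ref{asyp}) taken over $p\le w$. For $w<p\le B^{1/4}$, the Brun--Titchmarsh inequality and Lemma \ref{rho} show that
\[O\big(\pi(B)^np^{-2}+\pi(B)^{n-1}\big)\]
prime tuples have $p^2\mid F(\Bx)$; the second term counts those with a coordinate equal to $p$. These primes remove $O(\pi(B)^n/w)+o(\pi(B)^n)$ tuples in all.

Finally, apply Lemma \ref{small} with $\xi=B^{1/4}$, and Lemma \ref{N3lem}. They show that $p^k\mid F(\Bx)$ with $p>B^{1/4}$ for only $O(B^{n-\delta'})$ integer points, for some $\delta'>0$. Letting $B$ and then $w$ tend to infinity gives (\ref{asyp}), and Theorem \ref{MT} is proved.

\section{Fractional powers of polynomial values}\label{Frac}

Let $\|\cdot\|$ denote the distance to the nearest integer. For real $\lambda$ and a non-zero integer $m$, put
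\[\rad_\lambda m=\prod_{p\mid m}p^{\|\lambda v_p(m)\|}.\]
This measures how far $|m|^\lambda$ is from being an integer. The height of a fraction $x/y$ in lowest terms is $\max\{|x|,|y|\}$.

\begin{proposition}\label{frac}
Let $f\in\bZ[t]$ be square-free of degree $d$, with coefficients at most $B^A$ in absolute value. Let $0<\omega\le1/100$, and let $u$ be an integer with $1\le u\le\omega d$. The number of reduced fractions $t=x/y$ of height at most $B$ with
\[f(t)\ne0,\qquad\rad_{u/d}\big(y^df(t)\big)\le B^\omega\]
is $O_{d,A,\omega}(B^{5\sqrt\omega})$.
\end{proposition}

In this section implied constants depend only on $d,A,\omega$ and $\ep$. We take $y>0$. By treating $f$ and $-f$ separately we may assume that $m=y^df(t)$ is positive. Fix $c=c(d,A)$ with $mB^d\le B^c$.

Let $n_p$ be an integer nearest to $uv_p(m)/d$, and put $b=\prod_pp^{n_p}$, a divisor of $m$. Separating the positive and negative exponents, we have
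\[b\,m^{-u/d}=\gamma_1/\gamma_2,\qquad\gamma_1\gamma_2=\rad_{u/d}m\le B^\omega,\]
where $\gamma_1,\gamma_2$ are positive $d$-th roots of positive integers. To $t$ we attach the rational point $(t,z)$ with $z=b/y^u$. Its coordinates have height $B^{O(1)}$, and
\begin{equation}\label{gdef}z^d/f(t)^u=\gamma_1^d/\gamma_2^d\end{equation}
is a rational number of height at most $B^{\omega d}$.

\begin{lemma}\label{cover}
Put $\sigma=\frac94\sqrt\omega$. The points $(t,z)$ lie on $O(B^{2\sigma})$ plane curves of degree $O(1)$.
\end{lemma}

\begin{proof}
Choose $\lfloor c/\sigma\rfloor+1$ primes in $(B^\sigma,2B^\sigma]$. For each point, one of them, say $q$, does not divide $ym$. Then $t,z\in\bZ_q$ and $f(t)\in\bZ_q^\times$. We fix $q$ and the class $(t_0,z_0)$ of $(t,z)$ modulo $q$. It suffices to put all points of this class on one curve.

Let $I$ be a large multiple of $d$, let $J=\lceil\omega I\rceil$, and let $K=IJ$. Consider the $K$ linearly independent functions
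\[\phi_{ij}(t,z)=z^if(t)^{-\lfloor ui/d\rfloor}t^j\qquad(0\le i<I,\ 0\le j<J).\]
With $r_i=ui-d\lfloor ui/d\rfloor$, at each of our points we have
\begin{equation}\label{entry}\gamma_2^Iy^{J+d}\phi_{ij}(t,z)=\gamma_1^i\gamma_2^{I-i}m^{r_i/d}x^jy^{J+d-j-r_i}.\end{equation}
The left side is rational, since $d\mid I$, and the right side is an algebraic integer. So (\ref{entry}) is an integer, of absolute value at most $B^{\omega I+J+c}$. The determinant $\Theta$ of these integers at any $K$ points of the class therefore satisfies
\[|\Theta|\le K!\,B^{K(2\omega I+c+1)}.\]

On the class, each $\phi_{ij}$ is a power series in $t-t_0$ and $z-z_0$ with coefficients in $\bZ_q$. When we expand $\Theta$ accordingly, only choices of $K$ distinct monomials contribute. The $l$-th monomial in two variables, in order of degree, has degree at least $\sqrt{2l}-2$. Hence
\[v_q(\Theta)\ge K\left(\tfrac23\sqrt{2K}-2\right)\ge K\left(\tfrac23\sqrt{2\omega}\,I-2\right).\]
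If $\Theta\ne0$, it follows that
\[\tfrac{3}{\sqrt2}\,\omega I-2\sigma\le2\omega I+c+1+o(1)\]
as $B\to\infty$. Since $3/\sqrt2>2$, this fails once $I$ is fixed sufficiently large. Thus all the determinants vanish, and a non-zero rational linear combination of the $\phi_{ij}$ vanishes on the class. Multiplying it by a power of $f$ gives the required curve.
\end{proof}

\begin{lemma}\label{curve}
An irreducible plane curve $\Gamma$ over $\overline\bQ$ of degree $O(1)$ contains $O(B^{4\omega+\ep})$ of the points $(t,z)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is defined over $\bQ$, that $t$ is non-constant on it, and that $z$ does not vanish identically on it. Otherwise it contains $O(1)$ of the points.

We begin with a general remark. Let $g\in\bQ(\Gamma)$ have degree $e$ with $1\le e\ll1$, and suppose that $g$ is regular at our points, with values of height at most $B^\alpha$, where $\alpha\ll1$. For a positive integer $N$, the map $(t,z,g^N)$ sends $\Gamma$ birationally to a space curve of degree at least $Ne$ and at most $O(N)$. The images of our points are distinct and have height at most $B^{N\alpha+O(1)}$. Taking $N$ large in Lemma \ref{det}, we see that their number is
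\begin{equation}\label{gbound}O(B^{2\alpha/e+\ep}).\end{equation}

Let $\tau$ be the degree of the function $t$ on $\Gamma$. If $\tau\ge1/(2\omega)$, we apply (\ref{gbound}) with $g=t$ and $\alpha=1$. Otherwise $u\tau<d$, and we take $g=z^d/f(t)^u$. Above each of the $d$ roots of $f$, choose a point $P$ on the smooth projective model of $\Gamma$. The roots are simple, so $1\le\operatorname{ord}_Pf(t)\le\tau$, and
\[\operatorname{ord}_Pg\equiv-u\operatorname{ord}_Pf(t)\not\equiv0\pmod d.\]
Thus $g$ has at least $d$ distinct zeros and poles, and its degree is at least $d/2$. By (\ref{gdef}) we may take $\alpha=\omega d$ in (\ref{gbound}), which proves the lemma.
\end{proof}

The two lemmas bound the number of points by $O(B^{\frac92\sqrt\omega+4\omega+\ep})$. As $4\omega\le\frac25\sqrt\omega$, Proposition \ref{frac} follows.

\section{Small radicals: the proofs of Theorems \ref{RT} and \ref{BT}}\label{Rad}

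The link with Proposition \ref{frac} is provided by the following lemma.

\begin{lemma}\label{dir}
Let $m=\pm w\,p_1^{e_1}\cdots p_l^{e_l}$, where $w\ge1$ and the $p_i$ are distinct primes dividing $m$ but not $w$. For each integer $Q\ge2$ there is an integer $1\le u\le Q^l$ with
\[\rad_{u/d}m\le(\rad m)^{1/Q}w^{u/d}.\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem we can choose $u$ with $\|ue_i/d\|\le1/Q$ for all $i$. For $p\mid w$ we use $\|uv_p(w)/d\|\le uv_p(w)/d$.
\end{proof}

\subsection{Proof of Theorem \ref{RT}}
After a unimodular change of variables, and after enlarging $B$ by a constant factor, we may assume that $x_1^d$ occurs in $F$. Since $F$ is square-free, its discriminant in $x_1$ is a non-zero polynomial in the other variables. We discard the $O(B^{n-1})$ points at which it vanishes. We also discard the $O(B^{n-1/(8d)})$ points counted by Lemma \ref{small} with $\xi=B^{1/4}$.

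Let $\Bx$ be a remaining point with $F(\Bx)\neq0$ and $\rad F(\Bx)\le B^R$. At most $2R-1$ primes above $B^{1/2}$ divide $F(\Bx)$. The part $w$ of $F(\Bx)$ composed of the other primes has the form $w_0b^2$, with $w_0$ square-free and $b\le B^{1/4}$. Hence $w\le B^{2R}$. Apply Lemma \ref{dir} with $Q=200R$. Since $d\ge2Q^{2R}$, we obtain $u\le d/(2Q)$ with
\[\rad_{u/d}F(\Bx)\le B^{R/Q}B^{R/Q}=B^{1/100}.\]
Now fix $u$ and $x_2,\dots,x_n$. Proposition \ref{frac}, with $\omega=1/100$ and $A=d+1$, leaves $O(B^{1/2})$ values of $x_1$. The remaining points therefore number $O(B^{n-1/2})$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{BT}}
We may assume that $F(1,0)\ne0$ and $y>0$. For a pair counted by the theorem, let $w$ be the part of $F(x,y)$ composed of primes up to $B^{1/L}$. At most $L-1$ other primes divide $F(x,y)$.

Suppose first that $w>B^{4L}$. Partition the primes dividing $w$ into as few sets as possible, each with product at most $B^{1/L}$. Any two of the sets have joint product above $B^{1/L}$, so there are at most $2L-1$ sets. One of them therefore carries a divisor $q$ of $F(x,y)$ with
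\[2B^2<q\ll B^d,\qquad\rad q\le B^{1/L}.\]
By Rankin's trick there are $O(B^\ep)$ integers $q\ll B^d$ with a given radical, so there are $O(B^{1/L+\ep})$ choices for $q$. Since $F$ has non-zero discriminant, Hensel's lemma shows that it has $O_F(1)$ zeros in $\bP^1(\bZ/p^e\bZ)$ for every prime power $p^e$. It thus has $O(B^\ep)$ zeros in $\bP^1(\bZ/q\bZ)$. Two of our pairs giving the same zero satisfy $q\mid xy'-x'y$, and so they coincide. This case contributes $O(B^{1/L+2\ep})$ pairs.

Now suppose that $w\le B^{4L}$, and take $Q=50L^2$. For $L\ge2$ we have $d\ge(12L)^{2L}\ge4LQ^L$. Lemma \ref{dir} gives $u\le Q^{L-1}\le d/(4LQ)$ with
\[\rad_{u/d}F(x,y)\le B^{1/Q}B^{1/Q}=B^{1/(25L^2)}.\]
Proposition \ref{frac} with $\omega=1/(25L^2)$ shows that there are $O(B^{1/L})$ pairs for each $u$. This completes the proof. \qed

\end{document}
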